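\documentclass[11pt,twoside,final]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\partial}
\newcommand{\deq}{:=}
\newcommand{\HGF}[2]{{}_{#1}F_{#2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short derivation of the special value $\zeta_Q(3)$\\
for non-commutative harmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Kimoto and Wakayama for the value
at $s=3$ of the spectral zeta function $\zeta_Q(s)$ of the non-commutative
harmonic oscillator. The proof starts from the operator itself and works on
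the whole range $\alpha\beta>1$. One Gaussian integral expresses
$\zeta_Q(3)$ by a power series in $1/(\alpha\beta)$, and one integration by
parts shows that its normalized coefficients telescope. Neither the
three-term recurrence of the Ap\'ery-like numbers nor the Heun equation is
needed.

\smallskip
\noindent
{\bfseries Keywords:}
non-commutative harmonic oscillator, spectral zeta function, Mehler kernel,
hypergeometric function, $\zeta(3)$.

\smallskip
\noindent
{\bfseries 2020 Mathematics Subject Classification:}
11M41, 33C20, 81Q10.
\end{abstract}

%====================================================
\section{Introduction}
%====================================================

Let $\alpha,\beta>0$ satisfy $\alpha\beta>1$. The \emph{non-commutative
harmonic oscillator} of Parmeggiani and Wakayama \cite{PW} is the operator
\begin{equation}
Q\deq
\begin{pmatrix}\alpha & 0 \\ 0 & \beta\end{pmatrix}
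\frac{-\D_x^2+x^2}2
+\begin{pmatrix}0 & -1 \\ 1 & 0\end{pmatrix}
\left(x\D_x+\frac12\right).
\end{equation}
Its closure from the Schwartz space is self-adjoint on $L^2(\R)\otimes\C^2$,
with eigenvalues $0<\lambda_1\le\lambda_2\le\dotsb$. Ichinose and Wakayama
\cite{IW1,IW2} introduced the spectral zeta function
$\zeta_Q(s)\deq\sum_n\lambda_n^{-s}$ and wrote $\zeta_Q(2)$ and $\zeta_Q(3)$
as multiple integrals. Ochiai \cite{O} evaluated the first of these, and
Kimoto and Wakayama evaluated the second. Our aim is a short, self-contained
proof of their result, which reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{KW1}}]\label{thm:main}
For all $\alpha,\beta>0$ with $\alpha\beta>1$,
\begin{equation}\label{eq:main}
\begin{split}
\zeta_Q(3)&=
\frac74\zeta(3)
\frac{(\alpha+\beta)^3}{(\alpha\beta(\alpha\beta-1))^{3/2}}\left\{
1+3\left(\frac{\alpha-\beta}{\alpha+\beta}\,
\HGF21\!\left(\frac14,\frac34;1;\frac1{1-\alpha\beta}\right)
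\right)^{\!2}\right\}\\
&\quad-\frac{3(\alpha+\beta)(\alpha-\beta)^2}{2\alpha^2\beta^2(\alpha\beta-1)}
\sum_{k=0}^\infty(-1)^k\binom{-\frac12}{k}^{\!3}(\alpha\beta)^{-k}
\sum_{j=0}^{k-1}\frac{1}{(2j+1)^3}\binom{-\frac12}{j}^{\!-2}.
\end{split}
\end{equation}
\end{thm}

The proof in \cite{KW1} expands the integral of \cite{IW2} in powers of
$1/(\alpha\beta-1)$, assuming $\alpha\beta>2$. The coefficients are
essentially the Ap\'ery-like numbers $J_3(n)$, whose inhomogeneous
three-term recurrence is quoted from \cite{IW2}. The recurrence gives a
confluent Heun equation, which is made hypergeometric by Ochiai's change of
variable and solved by a series of polynomials. The solution is then
transformed back and resummed. A second proof, in the appendix of
\cite{KW1}, passes from the same recurrence to a third-order equation.
Much of the work lies in the recurrence itself, as one sees from its
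generalizations in \cite[\S5]{K1} and \cite{KW3}.

Here we expand in powers of $1/(\alpha\beta)$ instead. The coefficients are
then multiples of the first moments of the elementary functions
\begin{equation}\label{eq:b}
b_k(u)\deq\frac1{\sinh^{2k+1}u}\int_0^u\sinh^{2k}v\,dv
\qquad(u>0,\ k=0,1,2,\dots),
\end{equation}
and all the steps after the expansion are replaced by the identity
\[
b_k''=(2k+1)^2b_k-(2k+2)^2b_{k+1}.
\]
Integrating it against $u\,du$ leaves the boundary term $1/(2k+1)$. These
boundary terms add up to the inner sum in \eqref{eq:main}.

The reduction to a power series is not new, although we prove it in full.
Conjugating $Q$ so that the Mehler kernel applies is the method of
\cite{IW2}, extended to all integers $s\ge2$ in \cite{K2,KW3}. The identity
that changes the expansion parameter occurs, in other coordinates, in the
study of $\zeta_Q(2)$ in \cite{KW2}. The closest work is that of Nakahama
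\cite{Na}. Using Lie semigroups acting on Bergman spaces, he obtains an
expansion in powers of $1/(\alpha\beta)$ with two further parameters, and
Proposition \ref{prop:series} below is equivalent to a special case of the
formulas in \cite[\S1]{Na}. He also studies the coefficients as analogues of
Beukers' integral. We have not compared our calculation with that part of
his paper, and we claim no priority for the values of the coefficients,
which already follow from \cite{KW1} by binomial inversion. Our contribution
is their evaluation from the identity above, together with a reduction that
needs only a two-dimensional Gaussian integral.

In \S\ref{sec:prelim} we fix notation and state the classical formulas that
we use. The power series is obtained in \S\ref{sec:series}, and
\S\ref{sec:proof} evaluates its coefficients and proves the theorem. In
\S\ref{sec:remarks} we recover Ochiai's formula and the binomial sums for
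the Ap\'ery-like numbers.

Empty sums are zero, and $\HGF21$ denotes the principal branch on
$\C\setminus[1,\infty)$.

%====================================================
\section{Definitions and classical formulas}\label{sec:prelim}
%====================================================

Put
\[
\gamma\deq\frac1{\sqrt{\alpha\beta}},\quad
\omega\deq\sqrt{1-\gamma^2},\quad
a\deq\frac\gamma\omega,\quad
p\deq\frac{\alpha^{-1}+\beta^{-1}}2,\quad
q\deq\frac{\alpha^{-1}-\beta^{-1}}2,
\]
and $c_k\deq(-1)^k\binom{-1/2}{k}$. Then $(2k+2)c_{k+1}=(2k+1)c_k$ and
$0<c_k\le1$, and $\sum_kc_kz^k=(1-z)^{-1/2}$ for $|z|<1$.

The harmonic oscillator $N\deq\frac12(-\D_x^2+x^2)$ is essentially
self-adjoint on the Schwartz space, and the Hermite functions form an
orthonormal eigenbasis with eigenvalues $n+\frac12$ $(n\ge0)$. By Mehler's
formula \cite[\S6.1]{AAR}, the integral kernel of $e^{-tN}$ for $t>0$ is
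\begin{equation}\label{eq:mehler}
M_t(x,y)=\frac1{\sqrt{2\pi\sinh t}}
\exp\left(-\frac{\xi^2}2\tanh\frac t2-\frac{\eta^2}2\coth\frac t2\right),
\end{equation}
where $\xi=(x+y)/\sqrt2$ and $\eta=(x-y)/\sqrt2$. We define
\[
N_\pm\deq e^{\pm iax^2/2}Ne^{\mp iax^2/2},\qquad R_\pm\deq N_\pm^{-1}.
\]
Since $N_\pm$ are unitarily equivalent to $N$, the operators $R_\pm$ are
Hilbert--Schmidt, and $\Tr R_\pm^3=\sum_{n\ge0}(n+\frac12)^{-3}=7\zeta(3)$.

The identities of Clausen and Pfaff (see \cite{AAR}) give, respectively, the
two equalities
\[
\sum_{k=0}^\infty c_k^3z^k
=\HGF21\!\left(\frac14,\frac14;1;z\right)^{\!2}
=\frac1{\sqrt{1-z}}\,
\HGF21\!\left(\frac14,\frac34;1;\frac z{z-1}\right)^{\!2}
\qquad(0\le z<1).
\]
As in \cite{O,KW1}, we need them only at the last step, in the form
\begin{equation}\label{eq:clausen}
\omega\sum_{k=0}^\infty c_k^3\gamma^{2k}=F^2,\qquad
F\deq\HGF21\!\left(\frac14,\frac34;1;\frac1{1-\alpha\beta}\right).
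\end{equation}

%====================================================
\section{A power series formula for $\zeta_Q(3)$}\label{sec:series}
%====================================================

We first remove the matrices from the problem.

\begin{lem}\label{lem:trace}
With $T\deq\Tr(R_+^2R_-+R_+R_-^2)$, we have
\begin{equation}
\omega^3\zeta_Q(3)=14\zeta(3)p^3+3pq^2T.
\end{equation}
\end{lem}

\begin{proof}
Let $A=\diag(\alpha,\beta)$. The unitary matrix
$U=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\-i&i\end{smallmatrix}\right)$
satisfies
$U^*\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)U=\diag(i,-i)$.
Hence $Q=A^{1/2}U\diag(H_+,H_-)U^*A^{1/2}$, where
\[
H_\pm=N\pm i\gamma\left(x\D_x+\frac12\right)
=e^{\pm i\gamma x^2/2}\,\frac{-\D_x^2+\omega^2x^2}2\,e^{\mp i\gamma x^2/2}.
\]
In the variable $\sqrt\omega\,x$, the operator $H_\pm$ becomes
$\omega N_\pm$. The matrices, phase factors and dilation used here are
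bounded, have bounded inverses, and map the Schwartz space onto itself, so
these identities pass to the closures. Therefore $\omega Q^{-1}$ is similar
to
\[
\diag(R_+,R_-)\,U^*A^{-1}U=\begin{pmatrix}pR_+&qR_+\\qR_-&pR_-\end{pmatrix}.
\]
By cyclicity, the cube of this operator has trace
$p^3\Tr(R_+^3+R_-^3)+3pq^2T$.
\end{proof}

\begin{lem}\label{lem:heat}
Let $s=u+v$ and $t=u-v$, where $|v|<u$. Then
\begin{equation}
\Tr\bigl(e^{-sN_+}e^{-tN_-}\bigr)
=\frac{\omega}{2\sqrt{\sinh^2u-\gamma^2\sinh^2v}}.
\end{equation}
\end{lem}

\begin{proof}
Both factors are Hilbert--Schmidt, so the trace is the integral of
$e^{ia(x^2-y^2)}M_s(x,y)M_t(y,x)$ over $\R^2$. By \eqref{eq:mehler} it equals
\[
\frac1{2\pi\sqrt{\sinh s\sinh t}}
\iint_{\R^2}e^{-(\sigma\xi^2+\tau\eta^2)/2+2ia\xi\eta}\,d\eta\,d\xi
=\frac1{\sqrt{(\sigma\tau+4a^2)\sinh s\sinh t}},
\]
where we have integrated first in $\eta$ and then in $\xi$, and
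\[
\sigma=\tanh\frac s2+\tanh\frac t2
=\frac{\sinh u}{\cosh\frac s2\cosh\frac t2},\qquad
\tau=\coth\frac s2+\coth\frac t2
=\frac{\sinh u}{\sinh\frac s2\sinh\frac t2}.
\]
Now $\sigma\tau\sinh s\sinh t=4\sinh^2u$ and
$\sinh s\sinh t=\sinh^2u-\sinh^2v$. Since $1+a^2=\omega^{-2}$ and
$a^2=\gamma^2\omega^{-2}$, the lemma follows.
\end{proof}

Using the functions \eqref{eq:b}, we set
\begin{equation}
I_k\deq2\int_0^\infty u\,b_k(u)\,du.
\end{equation}
Because $0<b_k(u)\le b_0(u)=u/\sinh u$, we have
\begin{equation}\label{eq:I0}
0<I_k\le I_0=4\sum_{n=0}^\infty\int_0^\infty u^2e^{-(2n+1)u}\,du=7\zeta(3).
\end{equation}

\begin{prop}\label{prop:series}
We have
\begin{equation}\label{eq:series}
\zeta_Q(3)=14\zeta(3)\frac{p^3}{\omega^3}
+\frac{6pq^2}{\omega^2}\sum_{k=0}^\infty c_kI_k\gamma^{2k}.
\end{equation}
\end{prop}

\begin{proof}
Let $\{\phi_n^\pm\}$ be orthonormal bases with
$N_\pm\phi_n^\pm=(n+\frac12)\phi_n^\pm$. Take $\lambda=m+\frac12$ and
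$\mu=n+\frac12$ in
\[
\frac1{\lambda^2\mu}+\frac1{\lambda\mu^2}
=\int_0^\infty\!\!\int_0^\infty(s+t)e^{-s\lambda-t\mu}\,ds\,dt,
\]
multiply by $|\langle\phi_m^+,\phi_n^-\rangle|^2$, and sum over $m,n\ge0$.
With Lemma \ref{lem:heat} and $ds\,dt=2\,du\,dv$, this gives
\begin{align*}
T&=\int_0^\infty\!\!\int_0^\infty
(s+t)\Tr\bigl(e^{-sN_+}e^{-tN_-}\bigr)\,ds\,dt\\
&=4\omega\int_0^\infty\!\!\int_0^u\frac u{\sinh u}
\left(1-\gamma^2\frac{\sinh^2v}{\sinh^2u}\right)^{\!-1/2}dv\,du
=2\omega\sum_{k=0}^\infty c_kI_k\gamma^{2k}.
\end{align*}
The last step is the binomial series, which applies since $\gamma<1$ and
$0<v<u$. All terms are nonnegative, so Tonelli's theorem justifies the
interchanges. Now apply Lemma \ref{lem:trace}.
\end{proof}

%====================================================
\section{Binomial sum formulas for $I_k$ and $\zeta_Q(3)$}\label{sec:proof}
%====================================================

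It remains to calculate the numbers $I_k$. We begin with the identity
announced in the introduction.

\begin{lem}\label{lem:key}
For $k\ge0$ and $u>0$,
\begin{equation}\label{eq:key}
b_k''(u)=(2k+1)^2b_k(u)-(2k+2)^2b_{k+1}(u).
\end{equation}
\end{lem}

\begin{proof}
Write $m=2k+1$, $S=\sinh u$ and $C=\cosh u$. Differentiating
$S^mb_k=\int_0^u\sinh^{m-1}v\,dv$ gives
\begin{equation}\label{eq:first}
Sb_k'=1-mCb_k.
\end{equation}
Integrating $(S^mC)'=mS^{m-1}+(m+1)S^{m+1}$ from $0$ to $u$ gives
\begin{equation}\label{eq:second}
C-mb_k=(m+1)S^2b_{k+1}.
\end{equation}
The derivative of \eqref{eq:first} is $Sb_k''=-(m+1)Cb_k'-mSb_k$. Multiplying
by $S$ and using \eqref{eq:first} and $C^2=1+S^2$, we get
\[
S^2b_k''=m^2S^2b_k-(m+1)(C-mb_k).
\]
By \eqref{eq:second}, this is \eqref{eq:key}.
\end{proof}

\begin{prop}\label{prop:I}
The numbers $I_k$ are given by
\begin{equation}\label{eq:I}
I_k=c_k^2\left(7\zeta(3)-2\sum_{j=0}^{k-1}\frac1{(2j+1)^3c_j^2}\right).
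\end{equation}
\end{prop}

\begin{proof}
As $u\to0$ we have $b_k\to1/(2k+1)$ by \eqref{eq:b}, and hence $ub_k'\to0$
by \eqref{eq:first}. As $u\to\infty$, both $b_k$ and $ub_k'$ tend to $0$, by
the bound $0<b_k\le u/\sinh u$ and \eqref{eq:first}. Integrating
\eqref{eq:key} against $2u\,du$ therefore gives
\[
(2k+1)^2I_k-(2k+2)^2I_{k+1}=2\Bigl[ub_k'-b_k\Bigr]_0^\infty=\frac2{2k+1}.
\]
Dividing by $(2k+1)^2c_k^2=(2k+2)^2c_{k+1}^2$, we obtain
\[
\frac{I_k}{c_k^2}-\frac{I_{k+1}}{c_{k+1}^2}=\frac2{(2k+1)^3c_k^2}.
\]
These differences telescope, and $I_0=7\zeta(3)$ by \eqref{eq:I0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substitute \eqref{eq:I} into \eqref{eq:series}. Both
$\sum c_kI_k\gamma^{2k}$ and $\sum c_k^3\gamma^{2k}$ have bounded
coefficients, so they converge absolutely and we may split the sum. By
\eqref{eq:clausen},
\[
\zeta_Q(3)=14\zeta(3)\frac{p^3}{\omega^3}\left(1+3\frac{q^2}{p^2}F^2\right)
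-\frac{12pq^2}{\omega^2}\sum_{k=0}^\infty c_k^3\gamma^{2k}
\sum_{j=0}^{k-1}\frac1{(2j+1)^3c_j^2}.
\]
This is \eqref{eq:main}, because
\[
\frac p\omega=\frac{\alpha+\beta}{2\sqrt{\alpha\beta(\alpha\beta-1)}},\quad
\frac qp=\frac{\beta-\alpha}{\alpha+\beta},\quad
\frac{12pq^2}{\omega^2}
=\frac{3(\alpha+\beta)(\alpha-\beta)^2}{2\alpha^2\beta^2(\alpha\beta-1)}.
\qedhere
\]
\end{proof}

\begin{rem}
The condition $\alpha,\beta>0$ is implicit in \cite{KW1}, where $Q$ is
positive. Conjugation by $\diag(1,-1)$ shows that replacing $(\alpha,\beta)$
by $(-\alpha,-\beta)$ changes the sign of every eigenvalue. It also changes
the sign of the right-hand side of \eqref{eq:main}. So the formula holds for
all real $\alpha,\beta$ with $\alpha\beta>1$.
\end{rem}

%====================================================
\section{Remarks related to $\zeta_Q(2)$ and the Ap\'ery-like numbers}
\label{sec:remarks}
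%====================================================

The following two consequences are not needed for Theorem \ref{thm:main}.

\begin{rem}
The function $b_k$ extends to an even analytic function near $0$, so
$\int_0^\infty b_k''\,du=0$. Integrating \eqref{eq:key} against $2\,du$, and
starting from $2\int_0^\infty b_0\,du=3\zeta(2)$, we get
\[
2\int_0^\infty b_k(u)\,du=3\zeta(2)c_k^2.
\]
The proof of Proposition \ref{prop:series}, with the factor $s+t$ omitted,
now gives $\Tr(R_+R_-)=3\zeta(2)F^2$. Squaring the operator matrix in the
proof of Lemma \ref{lem:trace}, we obtain Ochiai's formula \cite{O},
\[
\zeta_Q(2)=\frac{6\zeta(2)}{\omega^2}\,(p^2+q^2F^2)
=\frac{\pi^2(\alpha+\beta)^2}{4\alpha\beta(\alpha\beta-1)}
\left\{1+\left(\frac{\alpha-\beta}{\alpha+\beta}\,F\right)^{\!2}\right\}.
\]
\end{rem}

\begin{rem}
In the variables of Lemma \ref{lem:heat}, the integrals that define the
Ap\'ery-like numbers (see \cite[\S5]{KW1}) read
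\[
J_r(n)=\int_0^\infty\!\!\int_{-u}^u\frac{(u+v)^{r-2}}{\sinh u}
\left(1-\frac{\sinh^2v}{\sinh^2u}\right)^{\!n}dv\,du\qquad(r=2,3).
\]
The part that is odd in $v$ integrates to zero, so the binomial theorem gives
\[
J_2(n)=3\zeta(2)\sum_{k=0}^n(-1)^k\binom nk c_k^2,\qquad
J_3(n)=\sum_{k=0}^n(-1)^k\binom nk I_k.
\]
In view of \eqref{eq:I}, these are the binomial sum formulas of
\cite[\S\S3--4]{KW1}. For example,
$J_3(1)=\frac{21}4\zeta(3)+\frac12$ and
$J_3(2)=\frac{41}{64}\cdot7\zeta(3)+\frac{65}{96}$, in agreement with the
tables there.
\end{rem}

\end{document}
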